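\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{A short proof that mixed $3$--manifolds are virtually special}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przytycki and Wise showed that the fundamental group of a mixed $3$--manifold
virtually embeds in a right-angled Artin group. We give a shorter proof that
does not cubulate the manifold. Embeddings of the JSJ blocks are adjusted until
they agree on the tori, and are then glued using Hrushovski's extension theorem
for finite graphs.
\end{abstract}

\maketitle

\section{Introduction}

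All $3$--manifolds below are compact, connected and oriented. An irreducible
one, with any boundary or none, is called \emph{mixed} when it is neither
hyperbolic nor a graph manifold. We call a group \emph{special} when it embeds
in a right-angled Artin group. We give a new proof of the following theorem of
Przytycki and Wise \cite{PW18}.

\begin{thm}\label{thm:main}
The fundamental group of every mixed $3$--manifold is virtually special.
\end{thm}

The same argument proves the next statement. Thus the case of graph manifolds
with boundary, due to Liu \cite{Liu} and Przytycki--Wise \cite{PW14}, is a
consequence of the proof and not an input to it.

\begin{thm}\label{thm:boundary}
The fundamental group of every irreducible $3$--manifold with nonempty boundary
is virtually special.
\end{thm}

For hyperbolic manifolds of finite volume, virtual specialness was established
by Wise \cite{Wise} in the cusped case and by Agol \cite{Agol13} in the closed
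case. Theorem~\ref{thm:main} extends to mixed manifolds its well-known
consequences, such as linearity over $\Z$ and, for empty or toroidal boundary,
virtual fibering \cite{Agol08}.

The proof in \cite{PW18} builds a non-cocompact cube complex from immersed
surfaces and establishes separation properties of its walls. It then separates
hyperplane stabilizers and their double cosets, using cubical small cancellation
theory, the special quotient theorem and separability results for graph
manifolds. Groves--Manning \cite{GM22} and Oreg\'on-Reyes \cite{OR} later gave
general criteria for specialness of cocompactly cubulated relatively hyperbolic
groups. These do not cover Theorem~\ref{thm:main}, because a mixed manifold
group need not be virtually compact special \cite{Tid}.

Like \cite{PW18}, we take Wise's theorem on cusped manifolds as given, but we
need none of the steps just listed. We map finite covers of the JSJ blocks to
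right-angled Artin groups, and record the restriction to each boundary torus up
to conjugation and relabelling of the generators. These records add under direct
products. A hyperbolic block can realize a multiple of any record on one torus
while contributing nothing on the others. A Seifert block can pass any record on
towards a hyperbolic block. So we can make the records on the two sides of each
JSJ torus equal. Hrushovski's theorem then turns the relabellings into
conjugations in a finite extension of one Artin group, and Britton's lemma
finishes the proof.

Several ideas are borrowed. From \cite{PW18} we take the use of hyperbolic
blocks for capping off, and the plan of finding a surface that is not a fiber
and attaching tori to it by Mart\'inez-Pedroza's theorem. The treatment of
Seifert blocks adapts the horizontal surface constructions of \cite{WaYu,PW14},
and the balancing condition resembles Wise's equitable sets \cite{Tub}. The
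permutations in Proposition~\ref{prop:cap} are in the spirit of Levin's solution
of equations in wreath products \cite{Lev}. Hrushovski's theorem \cite{Hr} was
brought to special cube complexes by Abdenbi and Wise \cite{AW}. Relatives of
Lemma~\ref{lem:britton} appear in \cite{Gen,Li} and, for matrix groups, in
\cite{DT,WuYe}. What we believe is new is the reduction to an equation between
the records, and its solution by Proposition~\ref{prop:cap}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:reduction} splits the proof into Theorem~\ref{thm:balancing}
(Balancing) and Theorem~\ref{thm:gluing} (Gluing). We embed the blocks in
Section~\ref{sec:blocks}, construct the caps in Section~\ref{sec:surfaces}, and
combine the two in Section~\ref{sec:balancing} to prove Balancing.
Section~\ref{sec:gluing} proves Gluing and depends only on
Section~\ref{sec:reduction}.

\medskip
\noindent\textbf{Ingredients.}
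Besides geometrization and classical facts about $3$--manifolds, free groups and
graphs of groups, we quote:
\begin{itemize}
\item Wise's theorem and four standard facts on subgroups of cusped hyperbolic
manifold groups (Theorem~\ref{thm:hyp});
\item two facts on compact special cube complexes (Theorem~\ref{thm:cubes});
\item Servatius's description of centralizers in right-angled Artin groups
(in Lemma~\ref{lem:cyclic});
\item efficiency of the JSJ decomposition (Theorem~\ref{thm:efficient}).
\end{itemize}
No result of \cite{PW18} or \cite{PW14} is used.

\section{Reduction to two steps}\label{sec:reduction}

\begin{lem}\label{lem:closed}
Theorems~\ref{thm:main} and~\ref{thm:boundary} follow from the closed case of
Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
Let $M$ be irreducible with $\partial M\neq\emptyset$. Virtual specialness
passes to subgroups and, by the Kurosh theorem, to finite free products. After
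cutting along compressing discs and discarding balls, we may therefore assume
that $\partial M$ is incompressible and contains no sphere. The double of $M$ is
then irreducible and retracts onto $M$.

Let $N$ be the exterior in the double of a homotopically nontrivial knot lying
in the second copy of $M$. Then $N$ is irreducible and retracts onto $M$. It is
not a solid torus, since $\pi_1M$ contains a closed surface group. So
$\partial N$ is incompressible. Gluing a figure-eight knot exterior to $N$ gives
a closed mixed manifold whose fundamental group contains $\pi_1M$.
\end{proof}

From now on $M$ is closed and mixed, and $G=\pi_1M$. Cutting $M$ along its JSJ
tori gives the \emph{blocks}. There is at least one torus, each block is Seifert
fibered or hyperbolic of finite volume, and at least one block is hyperbolic.
After passing to a double cover if necessary, no block is a twisted $I$--bundle
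over the Klein bottle (see \cite[\S2]{WZ}). The following are then standard.
\begin{enumerate}[(S1)]
\item If both sides of a JSJ torus lie in Seifert blocks, then the two fibers
are linearly independent in the homology of the torus.
\item Each Seifert block $B$ has a fiber-preserving finite cover $S\times S^1$,
with $\chi(S)<0$, in which every boundary torus of $B$ has at least two
preimage components.
\end{enumerate}
(For (S2), first arrange that $S$ has positive genus, and then take the double
cover dual to a nonseparating curve.)

A \emph{side} is a boundary torus $e$ of a block $B$. We write $G_B=\pi_1B$, and
$P_e\subset G_B$ for the fundamental group of $e$. The side glued to $e$ is
denoted by $\bar e$, and the gluing identifies $P_e$ with $P_{\bar e}$.

For a finite simplicial graph $\Delta$, let $A(\Delta)$ be its right-angled
Artin group. A \emph{standard subgroup} is a conjugate of the subgroup
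$A(\Lambda)$ generated by a set $\Lambda$ of vertices. A \emph{relabelling} is
an embedding $A(\Delta)\to A(\Delta')$ that sends each vertex $s$ to
$\theta(s)$ or to $\theta(s)^{-1}$, where $\theta$ is an isomorphism from
$\Delta$ onto an induced subgraph of $\Delta'$.

\begin{defin}\label{def:type}
Let $P\cong\Z^2$. Consider all homomorphisms $\alpha\colon P'\to A(\Delta)$,
where $P'\subset P$ has finite index and $\Delta$ is arbitrary. A \emph{type} is
a class $[\alpha]$ of the equivalence relation generated by three \emph{moves}:
restricting to a finite index subgroup, composing with an inner automorphism,
and composing with a relabelling.

Define $[\alpha]+[\beta]$ to be the type of the map $(\alpha,\beta)$ from the
intersection of the domains to the direct product of the targets. A move on
$\alpha$ or $\beta$ induces a move on $(\alpha,\beta)$, so this is well defined.
The types form a commutative monoid $\cT(P)$, whose zero is the type of the
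trivial homomorphisms.

For $w\in A(\Delta)$ and a homomorphism $\lambda\colon P\to\Q$, we write
$[w,\lambda]$ for the type of the map $t\mapsto w^{\lambda(t)}$ on
$\lambda^{-1}(\Z)$.
\end{defin}

Let $\cT=\bigoplus_e\cT(P_e)$, summed over all sides. An element of $\cT$ is
\emph{balanced} if its coordinates at $e$ and $\bar e$ are equal for every $e$.
For $c\in\cT(P_e)$, we denote by $c_e\in\cT$ the element with coordinate $c$ at
$e$ and $0$ elsewhere.

\begin{defin}
A \emph{representation} of a block $B$ is a homomorphism
$\varphi\colon K\to A(\Delta)$, where $K\subset G_B$ has finite index. It
\emph{isolates} a subgroup $P\subset G_B$ if $K\cap P$ is the preimage of a
standard subgroup. Its \emph{boundary} is
\[
\partial\varphi=\sum_{e\subset\partial B}\ \sum_{Kg\in K\backslash G_B}
\big[\,t\mapsto\varphi(gtg^{-1})\,\big]_e\ \in\cT ,
\]
where $t$ ranges over $P_e\cap g^{-1}Kg$. For a finite family $\cR$ of
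representations of blocks, with repetitions allowed, we put
$\partial\cR=\sum_{\varphi\in\cR}\partial\varphi$.
\end{defin}

Topologically, $K$ corresponds to a finite cover of $B$. A boundary torus $T$ of
this cover that lies over $e$ with degree $d$ contributes
$d\,[\varphi|_{\pi_1T}]_e$ to $\partial\varphi$. Here and below we regard
$\pi_1T$ as a finite index subgroup of $P_e$.

By Lemma~\ref{lem:closed}, it remains to prove the following two theorems.

\begin{thm}[Balancing]\label{thm:balancing}
There is a finite family $\cR$ of representations of blocks such that:
\begin{enumerate}[(1)]
\item for every block $B$ and every side $e$ of $B$, some injective
representation of $B$ in $\cR$ isolates $P_e$;
\item $\partial\cR$ is balanced.
\end{enumerate}
\end{thm}

\begin{thm}[Gluing]\label{thm:gluing}
If such a family exists, then $G$ is virtually special.
\end{thm}

\section{Representations of blocks}\label{sec:blocks}

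We first state the results on hyperbolic blocks that we quote. A subgroup is a
\emph{virtual retract} if it is a retract of a finite index subgroup. A
\emph{cusp subgroup} is a conjugate of the fundamental group of a boundary
torus. Recall that a subgroup is geometrically finite exactly when it is
quasiconvex relative to the cusp subgroups \cite{Hruska}.

\begin{thm}\label{thm:hyp}
Let $N$ be a $3$--manifold with nonempty toroidal boundary whose interior is
hyperbolic of finite volume, and let $\Gamma=\pi_1N$.
\begin{enumerate}[(a)]
\item \textup{(\cite[Thm 17.14]{Wise}; see also \cite[Thm A]{GM21})}
A finite index subgroup of $\Gamma$ is the fundamental group of a compact
special cube complex.
\item \textup{(\cite[Thm 1.1]{SW})}
If $\Gamma=\pi_1X$ with $X$ compact special, then each cusp subgroup is the
image of $\pi_1Y$ under a based local isometry $Y\to X$ with $Y$ compact.
\item \textup{(\cite[Thm 1.3]{CDW})}
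If $\Gamma=\pi_1X$ with $X$ compact special, then each geometrically finite
subgroup is a virtual retract.
\item \textup{(Tameness and Covering Theorems \cite{Agol04,CG,Can})}
A finitely generated subgroup that is not geometrically finite contains the
fiber group of a finite cover of $N$ that fibers over the circle.
\item \textup{(\cite[Thm 1.1]{MP})}
Let $H$ be geometrically finite and let $P$ be a cusp subgroup. There is a
finite set $E\subset P-H$ such that for each subgroup $P'\subset P$ containing
$H\cap P$ and missing $E$, the natural map $H*_{H\cap P}P'\to\Gamma$ is
injective and has geometrically finite image.
\end{enumerate}
\end{thm}

The second statement below comes from the canonical completion of Haglund and
Wise.

\begin{thm}\label{thm:cubes}
Let $X$ be a compact special cube complex.
\begin{enumerate}[(a)]
\item \textup{(\cite[Thm 4.2]{HW})}
Let $\Delta$ be the crossing graph of the hyperplanes of $X$. Labelling each
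edge by its dual hyperplane defines a local isometry from $X$ to the Salvetti
complex of $A(\Delta)$.
\item \textup{(\cite[Cor 4.8]{She})}
Let $Y\to X$ be a local isometry with $Y$ compact. There is a finite special
cover $\widehat X$ in which each elevation $\widehat Y$ of $Y$ is embedded and
has the following property. If an edge has a vertex in $\widehat Y$ and its dual
hyperplane crosses $\widehat Y$, then the edge lies in $\widehat Y$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:isolate}
For each side $e$ of a block $B$, some injective representation of $B$
isolates~$P_e$.
\end{prop}

\begin{proof}
Suppose that $B$ is Seifert fibered, and take the cover $S\times S^1$ from (S2).
Since $S$ has at least two boundary circles, each of them belongs to a free
basis of $\pi_1S$. Thus $\pi_1S\times\Z$ is itself a right-angled Artin group,
in which a chosen boundary torus gives a standard subgroup. The identity map is
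the required representation.

Suppose that $B$ is hyperbolic. By Theorems~\ref{thm:hyp}(a,b)
and~\ref{thm:cubes}(b), there is a finite index subgroup $K=\pi_1\widehat X$ of
$G_B$ with $K\cap P_e=\pi_1\widehat Y$, where $\widehat Y\subset\widehat X$ is
as in Theorem~\ref{thm:cubes}(b). Let $\varphi\colon K\to A(\Delta)$ be the
injection given by Theorem~\ref{thm:cubes}(a), and let $\Lambda$ be the set of
hyperplanes crossing $\widehat Y$. Clearly
$\varphi(\pi_1\widehat Y)\subset A(\Lambda)$.

Conversely, let $\varphi(g)\in A(\Lambda)$. Since $\varphi$ is induced by a
local isometry, a shortest based edge loop representing $g$ spells a geodesic
word. Such a word has all its letters in $\Lambda^{\pm1}$. Hence, edge by edge,
the loop stays in $\widehat Y$, and $g\in\pi_1\widehat Y$.
\end{proof}

\section{Surfaces in blocks}\label{sec:surfaces}

Throughout this section $e$ is a side of a block $B$, and
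$\lambda\colon P_e\to\Q$ is a nonzero homomorphism. \emph{If $B$ is Seifert
fibered, we assume that $\lambda$ kills the fiber.}

\subsection{A surface with independent boundary tori}
Given a connected surface $\Sigma$, we place the basepoint on $\Sigma$ and join
it to each boundary circle by a fixed path in $\Sigma$.

\begin{lem}\label{lem:surface}
Some finite cover $B'$ of $B$ contains a connected, cooriented, properly
embedded surface $\Sigma$ whose boundary circles $c_0,\dots,c_p$ lie on distinct
tori $T_0,\dots,T_p\subset\partial B'$, with the following properties. There are
loops $\gamma_j\subset T_j$, each crossing $c_j$ once and positively, such that:
\begin{enumerate}[(1)]
\item $T_0$ lies over $e$, and $\lambda(c_0)=0$ and $\lambda(\gamma_0)\in\Z$;
\item there is a homomorphism $\psi$ from $\pi_1B'$ to the free group on
$y_0,\dots,y_p$ that kills $\pi_1\Sigma$ and sends each $\gamma_j$ to $y_j$.
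\end{enumerate}
\end{lem}

\begin{proof}
We will find a finite cover $B_1$ of $B$ and a connected, cooriented, properly
embedded, $\pi_1$--injective surface $\Sigma\subset B_1$ with essential boundary
circles $c_0,\dots,c_p$, where $c_0$ lies over $e$ and $\lambda(c_0)=0$. Several
$c_j$ may lie on one torus. Let $\delta_j$ be a loop in $\partial B_1$ crossing
$c_j$ once and positively. We will also find powers $\gamma_j=\delta_j^{n_j}$,
with $n_j\geq1$ and $\lambda(\gamma_0)\in\Z$, such that $\pi_1\Sigma$ and the
$\gamma_j$ generate a virtual retract $H$ of $\pi_1B_1$ with relative
presentation
\begin{equation}\label{eq:H}
H=\big\langle\,\pi_1\Sigma,\gamma_0,\dots,\gamma_p\ \big|\
[c_j,\gamma_j]=1\text{ for all }j\,\big\rangle .
\end{equation}

This suffices. Let $B'\to B_1$ be a finite cover whose group retracts onto $H$.
Compose the retraction with the map $H\to\langle y_0,\dots,y_p\rangle$ that
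kills $\pi_1\Sigma$ and sends $\gamma_j$ to $y_j$, and call the result $\psi$.
The surface $\Sigma$ lifts to $B'$. The torus $T_j$ containing the lift of $c_j$
has group $\langle c_j,\delta_j^k\rangle$ for some $k$ dividing $n_j$. As $y_j$
is not a proper power, $k=n_j$, so $\gamma_j$ is represented by a loop in $T_j$
crossing $c_j$ once. The tori $T_j$ are distinct because the subgroups
$\psi(\pi_1T_j)=\langle y_j\rangle$ are pairwise non-conjugate.

\smallskip
\noindent\emph{Seifert blocks.}
Take $B_1=S\times S^1$ from (S2). Let $\Sigma=a\times S^1$, where the embedded
arc $a$ joins two distinct boundary circles of $S$, the first of which
corresponds to a torus over $e$. Let $\delta_0,\delta_1$ be these circles,
suitably oriented. Choose $n_0=n_1$ with $\lambda(\gamma_0)\in\Z$. The elements
$\gamma_0,\gamma_1$ of the free group $\pi_1S$ do not commute, so they freely
generate a subgroup $F$. By M.~Hall's theorem $F$ is a virtual retract of
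$\pi_1S$. Thus $H=F\times\Z$ is as required.

\smallskip
\noindent\emph{Hyperbolic blocks: the surface.}
By Theorem~\ref{thm:hyp}(a) we may replace $B$ by a finite cover so that
Theorem~\ref{thm:hyp}(c) applies to it and to all its finite covers. Let $P^*$
be a conjugate of $P_e$ other than $P_e$, so that $P^*\cap P_e=1$. By
Theorem~\ref{thm:hyp}(e,c), there is a finite index subgroup
$P'\subset\lambda^{-1}(\Z)$ such that $\langle P^*,P'\rangle=P^**P'$ is a
virtual retract. We obtain a finite cover $B_1$ and a homomorphism
$\mu\colon\pi_1B_1\to\Z$ that equals $\lambda$ on $P'$ and vanishes on $P^*$. So
$\mu$ restricts to $\lambda$ on one boundary torus $T$ of $B_1$, and to zero on
another.

Represent $\mu$ by a map $B_1\to S^1$ that is a fibration or a constant on each
boundary torus. Take the preimage of a generic point and compress it. The result
is an incompressible cooriented surface dual to $\mu$, whose boundary circles on
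each torus are essential and coherently cooriented. Let $\Sigma$ be a component
with a boundary circle $c_0$ on $T$. Then $\mu$ vanishes on $\pi_1\Sigma$, and
in particular $\lambda(c_0)=0$.

The surface $\Sigma$ is not a disc, since $\partial B_1$ is incompressible. It
is not an annulus, since it would then be boundary-parallel and its two boundary
circles would be oppositely cooriented. Hence $\chi(\Sigma)<0$.

Moreover $\pi_1\Sigma$ is geometrically finite. Otherwise, by
Theorem~\ref{thm:hyp}(d), $\mu$ kills the fiber group of a fibered finite cover
of $B_1$. On that cover $\mu$ is then a nonzero multiple of the fibration class,
so it is nonzero on every boundary torus. This contradicts $\mu(P^*)=0$.

\smallskip
\noindent\emph{Hyperbolic blocks: the subgroup $H$.}
Let $P_j=\langle c_j,\delta_j\rangle$, a cusp subgroup of $\pi_1B_1$. Suppose
that $n_0,\dots,n_{j-1}$ have been chosen so that
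$H_j=\langle\pi_1\Sigma,\gamma_0,\dots,\gamma_{j-1}\rangle$ is geometrically
finite and is the amalgam of $\pi_1\Sigma$ with the groups
$\langle c_i,\gamma_i\rangle$ along $\langle c_i\rangle$, for $i<j$. This holds
for $j=0$.

Since $\chi(\Sigma)<0$, the element $c_j$ is not conjugate in $\pi_1\Sigma$ into
$\langle c_i\rangle$ for any $i\neq j$. So it fixes just one vertex of the
Bass--Serre tree of $H_j$. Its centralizer in $H_j$ therefore lies in
$\pi_1\Sigma$ and equals $\langle c_j\rangle$. Hence
$H_j\cap P_j=\langle c_j\rangle$. For all large $n_j$,
Theorem~\ref{thm:hyp}(e) applies to $\langle c_j,\delta_j^{n_j}\rangle$ and
gives $H_{j+1}$. At the first step we choose $n_0$ with
$\lambda(\gamma_0)\in\Z$. The last group $H=H_{p+1}$ has
presentation~\eqref{eq:H}, and it is a virtual retract by
Theorem~\ref{thm:hyp}(c).
\end{proof}

\subsection{Capping off types}
We now label copies of $\Sigma$ by elements of an Artin group. Property~(2)
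lets us choose, separately for each $j$, the order in which the tori over $T_j$
meet these copies. We use this freedom to make all unwanted labels cancel.

\begin{prop}\label{prop:cap}
For every $\Delta$ and every $w\in A(\Delta)$, there is a representation
$\varphi$ of $B$ with $\partial\varphi=k\,[w,\lambda]_e$ for some $k\geq1$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:surface}, and write
$W=w^{\lambda(\gamma_0)}=s_1\cdots s_m$, where each $s_i$ is a generator or the
inverse of one. Let $\iota$ be the relabelling of $A(\Delta)$ that inverts every
generator, so that $\iota(W)=s_1^{-1}\cdots s_m^{-1}$. Label the set
$\Omega=\{a,b,1,\dots,m,1',\dots,m'\}$ by
\[
\ell(a)=W,\qquad \ell(b)=\iota(W),\qquad \ell(i)=s_i^{-1},\qquad \ell(i')=s_i ,
\]
and consider the permutations
\[
\sigma_0=(a)(b)(1\ 1')\cdots(m\ m'),\qquad
\sigma_1=\dots=\sigma_p=(a\ \,m\ \cdots\ 2\ \,1)(b\ \,m'\ \cdots\ 2'\ \,1').
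\]
The product of the labels along each of these cycles is trivial, except for the
two fixed points $a,b$ of $\sigma_0$.

Let $y_j$ act on $\Omega$ by $\sigma_j$. Through $\psi$ this defines a possibly
disconnected cover of $B'$ with fiber $\Omega$. Since $\psi$ kills
$\pi_1\Sigma$, the preimage of $\Sigma$ consists of disjoint copies
$\Sigma_\omega$, for $\omega\in\Omega$. Let $\widehat B$ be the component
containing $\Sigma_a$. Define $\varphi\colon\pi_1\widehat B\to A(\Delta)$ by
reading $\ell(\omega)^{\pm1}$, according to the coorientation, each time a loop
crosses $\Sigma_\omega$. This is well defined because the $\Sigma_\omega$ are
disjoint, cooriented and properly embedded.

A boundary torus of $\widehat B$ that lies over no $T_j$ misses all the
$\Sigma_\omega$, so $\varphi$ is trivial on it. A torus over $T_j$ corresponds
to a cycle of $\sigma_j$, say of length $r$. Its group is generated by $c_j$ and
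$\gamma_j^r$. The map $\varphi$ kills $c_j$, and sends $\gamma_j^r$ to a
conjugate of the product of the labels along the cycle.

Thus the only tori that contribute to $\partial\varphi$ are those over $T_0$
corresponding to $a$ and, if it lies in $\widehat B$, to $b$. On these,
$\varphi$ is conjugate to $t\mapsto w^{\lambda(t)}$ and to
$t\mapsto\iota(w)^{\lambda(t)}$, respectively. Both maps have type
$[w,\lambda]$.
\end{proof}

\section{Balancing}\label{sec:balancing}

\begin{lem}\label{lem:cyclic}
The monoid $\cT(P)$ is generated by the types $[w,\lambda]$ with
$\lambda\neq0$.
\end{lem}

\begin{proof}
Let $\alpha\colon P'\to A(\Delta)$ have a nontrivial element $z$ in its image.
By Servatius's Centralizer Theorem \cite{Ser}, the centralizer of $z$ is
conjugate to a subgroup of the form
\[
\langle w_1\rangle\times\dots\times\langle w_k\rangle\times A(\Lambda)
\ \subset\ A(\Lambda_1)\times\dots\times A(\Lambda_k)\times A(\Lambda).
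\]
Here $k\geq1$ and $1\neq w_i\in A(\Lambda_i)$, the sets
$\Lambda_1,\dots,\Lambda_k,\Lambda$ of vertices are disjoint, and any two
vertices in different sets are adjacent. The image of $\alpha$ centralizes $z$.
Hence $[\alpha]=\sum_i[w_i,\lambda_i]+[\beta]$, where $\beta$ takes values in
$A(\Lambda)$. Discard the terms with $\lambda_i=0$, and apply induction on the
number of vertices to $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balancing}]
Call $x\in\cT$ \emph{good} if $nx+\partial\cR$ is balanced for some $n\geq1$ and
some finite family $\cR$. We will show that every element is good. The theorem
then follows: let $\cR_0$ consist of the representations from
Proposition~\ref{prop:isolate}, take $x=\partial\cR_0$, and add $n$ copies of
$\cR_0$ to $\cR$.

Sums of good elements are good. We also have the following rule.
\begin{itemize}
\item[($*$)] If a representation $\varphi$ has $\partial\varphi=k\,c_e+y$, with
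$k\geq1$ and $y$ good, then $c_{\bar e}$ is good.
\end{itemize}
Indeed, if $ny+\partial\cR$ is balanced, then so is
\[
nk\,c_{\bar e}+n\,\partial\varphi+\partial\cR
=nk\,(c_{\bar e}+c_e)+(ny+\partial\cR).
\]
In particular, Proposition~\ref{prop:cap} gives:
\begin{itemize}
\item[($**$)] The element $[w,\lambda]_{\bar e}$ is good if $e$ is a side of a
hyperbolic block, or a side of a Seifert block whose fiber is killed by
$\lambda$.
\end{itemize}

Say that a block \emph{absorbs} if $c_{\bar e}$ is good for each of its sides
$e$ and each type $c$. We must show that all blocks absorb. By
Lemma~\ref{lem:cyclic} it is enough to test $c=[w,\lambda]$, so hyperbolic
blocks absorb by ($**$). Since $M$ is connected and has a hyperbolic block, it
remains to show that a Seifert block $B$ adjacent to an absorbing block also
absorbs.

Let $e_0$ be a side of $B$ glued to an absorbing block, so that $c_{e_0}$ is
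good for all $c$. Consider a side $e$ of $B$ and a type $[w,\lambda]$ on it. By
($**$) we may assume that $\lambda$ does not kill the fiber. In the cover
$S\times S^1$ from (S2), choose distinct boundary tori $T_0$ over $e_0$ and
$T_1$ over $e$. Let $f$ be the class of the $S^1$ factor.

For each boundary torus $T\neq T_0$, lying over a side $e(T)$, we choose a
homomorphism $\mu_T\colon\pi_1T\to\Q$. Put $\mu_{T_1}=\lambda$. For
$T\neq T_0,T_1$ we require $\mu_T(f)=\mu_{T_1}(f)$. If the block across $e(T)$
is Seifert fibered, we also require that $\mu_T$ kill the fiber of that block,
which is possible by (S1). By ($**$), the element $[w,\mu_T]_{e(T)}$ is good for
all $T\neq T_0,T_1$.

The class $f$ and the boundary circles of $S$ other than the one in $T_0$ are
linearly independent in $H_1(S\times S^1;\Q)$. So the $\mu_T$ extend to a
homomorphism $\mu\colon\pi_1(S\times S^1)\to\Q$. Let $\varphi(g)=w^{\mu(g)}$,
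defined on the finite index subgroup $\mu^{-1}(\Z)$. Then $\partial\varphi$ is a
sum of positive multiples of the elements $[w,\mu|_T]_{e(T)}$, one for each
boundary torus $T$ of $S\times S^1$. The term of $T_1$ is a multiple of
$[w,\lambda]_e$. All other terms are good, including that of $T_0$ by the choice
of $e_0$. By ($*$), the element $[w,\lambda]_{\bar e}$ is good.
\end{proof}

\section{Gluing}\label{sec:gluing}

\subsection{Extending relabellings}
The bijective relabellings of $A(\Delta)$ form a finite group $\Phi(\Delta)$.
Put $Q(\Delta)=A(\Delta)\rtimes\Phi(\Delta)$. The next lemma is Hrushovski's
theorem \cite{Hr}. We include the short proof of Herwig and Lascar \cite{HL}.

\begin{lem}\label{lem:extend}
Suppose we are given finitely many finite graphs $\Delta_i$ and finitely many
relabellings between the groups $A(\Delta_i)$. Then there is a finite graph
$\Delta$, containing the $\Delta_i$ as induced subgraphs, such that each of the
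given relabellings is the restriction of an inner automorphism of $Q(\Delta)$.
\end{lem}

\begin{proof}
Let $\Delta_0$ be the disjoint union of the $\Delta_i$, and let $k$ exceed all
its valences. For a vertex $s$, let $Z_s$ be the set of edges at $s$, enlarged
to size $k$ by new points belonging to $Z_s$ alone. Let $Z=\bigcup_sZ_s$. The
vertices of $\Delta$ are the $k$--element subsets of $Z$, and two distinct
subsets are adjacent when they intersect. The map $s\mapsto Z_s$ embeds
$\Delta_0$ as an induced subgraph.

Let $\theta\colon\Lambda\to\Lambda'$ be an isomorphism between induced subgraphs
of $\Delta_0$. Map the edges of $\Lambda$ to those of $\Lambda'$ by $\theta$.
For each vertex $s$ of $\Lambda$, map the remaining points of $Z_s$ bijectively
to the remaining points of $Z_{\theta(s)}$. This is an injective partial map of
$Z$, so it extends to a permutation of $Z$. The induced automorphism of $\Delta$
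extends $\theta$. Finally, inverting any set of generators is an element of
$\Phi(\Delta)$.
\end{proof}

\subsection{Graphs of groups}
In the next lemma, an oriented edge $e$ from $v$ to $v'$ has attaching maps
$\alpha_e\colon J_e\to J_v$ and $\alpha_{\bar e}\colon J_e\to J_{v'}$.

\begin{lem}\label{lem:britton}
Let $J$ be the fundamental group of a finite graph of groups, and let
$\rho_v\colon J_v\to A(\Delta)$ be injective homomorphisms of its vertex groups.
Suppose that for every oriented edge $e$ from $v$ to $v'$:
\begin{enumerate}[(i)]
\item $\alpha_e(J_e)=\rho_v^{-1}(C_e)$ for some standard subgroup $C_e$;
\item there is $u_e\in Q(\Delta)$ with
$u_e\,\rho_{v'}\alpha_{\bar e}(t)\,u_e^{-1}=\rho_v\alpha_e(t)$ for all
$t\in J_e$.
\end{enumerate}
Then $J$ is virtually special.
\end{lem}

\begin{proof}
Form the HNN extension
\[
Q^+=\big\langle\,Q(\Delta),\ \tau_e\ \big|\ [\tau_e,C_e]=1\,\big\rangle ,
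\]
with one stable letter for each \emph{oriented} edge. This group is virtually a
right-angled Artin group. Indeed, after replacing the $\tau_e$ by conjugates we
may assume that $C_e=A(\Lambda_e)$. Then
$Q^+=A(\Delta^+)\rtimes\Phi(\Delta)$, where $\Delta^+$ is obtained from $\Delta$
by adding, for each $e$ and each $\sigma\in\Phi(\Delta)$, a vertex
$\sigma\tau_e\sigma^{-1}$ joined to the vertices of $\sigma(\Lambda_e)$. So it
suffices to embed $J$ in $Q^+$.

Recall \cite[I.5]{Serre} that $J$ consists of the based loops
$g_0e_1g_1\cdots e_ng_n$ in the group generated by the $J_v$ and the oriented
edges, subject to $\bar e=e^{-1}$ and
$e\,\alpha_{\bar e}(t)\,e^{-1}=\alpha_e(t)$. We may assume that
$u_{\bar e}=u_e^{-1}$. Define $\rho$ to be $\rho_v$ on $J_v$, and put
\[
\rho(e)=\tau_e\,u_e\,\tau_{\bar e}^{-1}.
\]
By (i) and (ii), this respects the relations.

A nontrivial element of $J$ either lies in the base vertex group, on which
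$\rho$ is injective, or is a reduced loop with $n\geq1$. Reduced means that
$g_i\notin\alpha_{\bar e_i}(J_{e_i})$ whenever $e_{i+1}=\bar e_i$. In the image
of such a loop, consecutive stable letters occur in the subwords
$\tau_{e_i}u_{e_i}\tau_{\bar e_i}^{-1}$ and
$\tau_{\bar e_i}^{-1}\rho(g_i)\tau_{e_{i+1}}$. The first is never a pinch, since
$e_i\neq\bar e_i$. The second is a pinch only if $e_{i+1}=\bar e_i$ and
$\rho(g_i)\in C_{\bar e_i}$, which (i) excludes. By Britton's lemma the image is
nontrivial.
\end{proof}

\subsection{Passing to a finite cover}
We need the following part of the efficiency theorem of Wilton and Zalesskii. It
holds for every closed oriented irreducible $3$--manifold.

\begin{thm}[{\cite[Thm A]{WZ}}]\label{thm:efficient}
Given finite index subgroups $K_B\subset G_B$ and $P_e^\circ\subset P_e$ for all
blocks and sides, there is a finite index normal subgroup $J\subset G$ with
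$J\cap G_B\subset K_B$ and $J\cap P_e\subset P_e^\circ$ for all $B$ and $e$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
For each block $B$, choose a finite index normal subgroup $K_B\subset G_B$
contained in the domains of all representations of $B$ in $\cR$. Let
\[
\rho_B\colon K_B\to A(\Delta_B)
\]
be the direct product of the maps $x\mapsto\varphi(gxg^{-1})$. Here
$\varphi\colon K\to A(\Delta_\varphi)$ ranges over the representations of $B$ in
$\cR$, and $g$ ranges over coset representatives for $K\backslash G_B$. By
Theorem~\ref{thm:balancing}(1), the map $\rho_B$ is injective. For a side $e$ of
$B$ and $h\in G_B$, it has two further properties.

First, $\rho_B$ isolates $hP_eh^{-1}$. To see this, take $\varphi$ with
$\varphi^{-1}(C)=K\cap P_e$ and $C$ standard, and take the representative $g$
with $gh\in K$. An element $x\in K_B$ lies in $hP_eh^{-1}$ exactly when its
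coordinate $\varphi(gxg^{-1})$ lies in $\varphi(gh)\,C\,\varphi(gh)^{-1}$. The
product of this subgroup with all the other factors is standard in
$A(\Delta_B)$.

Second, the map $\rho_{e,h}\colon t\mapsto\rho_B(hth^{-1})$ on $K_B\cap P_e$ has
type equal to the coordinate of $\partial\cR$ at $e$. This is because $gh$ runs
over a set of coset representatives when $g$ does.

Since $\partial\cR$ is balanced, $\rho_{e,h}$ and $\rho_{\bar e,h'}$ have the
same type for all $h,h'$. Up to conjugation in its target, $\rho_{e,h}$ depends
only on the coset $K_Bh$. Hence finitely many chains of moves account for all
these equalities of types. Apply Lemma~\ref{lem:extend} to the graphs $\Delta_B$
and to all the graphs and relabellings in these chains. Let
$P_e^\circ=P_{\bar e}^\circ$ be the intersection of the domains occurring in the
chains for $e$ and $\bar e$. We obtain one graph $\Delta$, containing each
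$\Delta_B$ as an induced subgraph, such that the restrictions of $\rho_{e,h}$
and $\rho_{\bar e,h'}$ to $P_e^\circ$ are conjugate in $Q(\Delta)$ for all
$e,h,h'$.

Let $J$ be given by Theorem~\ref{thm:efficient}. The corresponding regular cover
of $M$ splits $J$ as a finite graph of groups. Its vertex groups are copies of
the groups $J\cap G_B$, and its edge groups are copies of the groups
$J\cap P_e$. Each attaching map has the form $t\mapsto hth^{-1}$ with
$h\in G_B$, and its image is $J\cap hP_eh^{-1}$. Map every copy of $J\cap G_B$
to $A(\Delta_B)\subset A(\Delta)$ by $\rho_B$. Condition~(i) of
Lemma~\ref{lem:britton} holds because $\rho_B$ isolates $hP_eh^{-1}$.
Condition~(ii) holds because $J\cap P_e\subset P_e^\circ$. So $J$ is virtually
special, and hence so is $G$.
\end{proof}

\end{document}
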